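\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,d}

\title[Symmetry and the critical thickness in a slab]
{Symmetry and the critical thickness\\ for the Ginzburg--Landau equations in a slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional Ginzburg--Landau equations for a slab in a
parallel magnetic field. Let $\kappa$ be the Ginzburg--Landau parameter and
$\ell$ the half-thickness in coherence lengths. We prove that every positive
solution is symmetric when $\ell\leq\arctan(1/\sqrt2)$, for every $\kappa$ and
every field. The constant is optimal: for each larger $\ell$, asymmetric
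solutions exist as soon as $\kappa$ is small enough.

We also find all critical points of the lowest band function of the linearized
problem, at every thickness. It follows that there are exactly two asymmetric
bifurcation points on the normal state if $\ell$ exceeds a constant
$\ell_*\approx0.9$, and none otherwise. The numerical phase diagram of Aftalion
and Troy has no asymmetric solutions for $\ell\leq\ell_*$, and they posed the
analysis of this region as an open problem. Our results show that their diagram
is correct for bifurcation from the normal state, but fails for the full system
when $\kappa$ is small.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Ginzburg--Landau equations in a slab}

Let $\kappa$, $\ell$ and $h$ be positive. We study the boundary value problem
\begin{equation}\label{eq:GL}
 \begin{gathered}
 f''=(q^2+f^2-1)f,\qquad \kappa^2q''=f^2q\qquad\text{in }(-\ell,\ell),\\
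 f'(\pm\ell)=0,\qquad q'(\pm\ell)=h.
 \end{gathered}
\end{equation}
Here $f$ is the order parameter, $q$ the magnetic potential and $h$ the applied
field. The unit of length is the coherence length. If one uses the penetration
depth instead, as in~\cite{AT}, the half-thickness is $d=\ell/\kappa$ and the
applied field is $\kappa h$.

By a \emph{solution} we always mean one with $f>0$ on $[-\ell,\ell]$. It is
\emph{symmetric} if $f$ is even and $q$ is odd, and \emph{asymmetric} otherwise.
The equations are also satisfied by the \emph{normal states} $(0,hx-k)$,
$k\in\R$. For fixed $\kappa$ and $\ell$, we call $(h,k)$, with $h>0$, a
\emph{bifurcation point} if this normal state is a uniform limit of solutions
whose fields tend to $h$. The bifurcation point is \emph{asymmetric} if
$k\neq0$.

Asymmetric solutions of thick slabs describe the surface superconductivity
discovered by Saint-James and de Gennes~\cite{SJdG}. Bolley and
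Helffer~\cite{BH} proved that asymmetric bifurcation from the normal state
occurs for large $\ell$ and not for small $\ell$. Hastings and Troy~\cite{HT}
showed that minimizers of the energy can be asymmetric in thick slabs. Dancer
and Hastings~\cite{DH} obtained, in a range of parameters, an asymmetric branch
joining the normal state to the symmetric solutions. In the other direction,
all solutions are symmetric in sufficiently thin slabs, by results of Aftalion
and Troy~\cite{AT2} and of Aftalion and Dancer~\cite{AD}. These results do not
locate the transition between the two regimes.

Aftalion and Troy~\cite{AT} explored the parameter plane numerically. They found
a curve $\kappa d=C$, with $C\approx0.9$, above which asymmetric solutions
bifurcate from the normal state, and on or below which they observed only
symmetric solutions. They posed the global analysis of the region below this
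curve, for the full system, as an open problem. Aftalion and Chapman~\cite{AC}
studied a neighborhood of the curve by formal asymptotics. We prove that the
curve is the exact threshold for asymmetric bifurcation, that asymmetric
solutions nevertheless exist below it, and we find the best constant by which
$C$ can be replaced.

\subsection{The band function}

For $a>0$ and $\xi\in\R$, let $\mu(a,\xi)$ be the lowest eigenvalue of
\[
 -\frac{d^2}{dt^2}+(t-\xi)^2\qquad\text{in }L^2(-a,a),
\]
with Neumann conditions at both ends. This eigenvalue is simple, so $\mu$ is
real-analytic, and it is even in $\xi$. The function $\xi\mapsto\mu(a,\xi)$ is
the lowest band function of the magnetic Neumann Laplacian with unit field in a
strip of width $2a$. By scaling, the lowest Neumann eigenvalue of
$-d^2/dx^2+(hx-k)^2$ on $(-\ell,\ell)$ is
\begin{equation}\label{eq:Lambda}
 \Lambda(h,k)=h\,\mu\bigl(\ell\sqrt h,k/\sqrt h\bigr).
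\end{equation}
A bifurcation point satisfies $\Lambda=1$ and $\partial_k\Lambda=0$;
see~\cite{BH} or Section~\ref{subsec:bifurcation}. To count bifurcation points
one therefore needs all critical points of the band function.

\subsection{Main results}

Set
\[
 \ell_0=\arctan\frac1{\sqrt2}\approx0.6155.
\]
Our first result gives symmetry under a condition which involves neither
$\kappa$ nor the field.

\begin{theorem}\label{thm:symmetry}
Let $0<\ell\leq\ell_0$. For every $\kappa>0$ and $h>0$, every solution
of~\eqref{eq:GL} is symmetric.
\end{theorem}

The second shows that the statement fails for every larger thickness.

\begin{theorem}\label{thm:sharp}
Let $\ell>\ell_0$. There is $\kappa_0(\ell)>0$ such that, for every
$0<\kappa<\kappa_0(\ell)$, problem~\eqref{eq:GL} has an asymmetric solution for
some $h>0$.
\end{theorem}

The third describes the band function at every width.

\begin{theorem}\label{thm:band}
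There is a number $a_*>0$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $a\leq a_*$, the only critical point of $\mu(a,\cdot)$
is the minimum at $\xi=0$. It is nondegenerate if and only if $a<a_*$.
\item[\textup{(ii)}] If $a>a_*$, there are exactly three critical points: a
nondegenerate local maximum at $0$, and two nondegenerate global minima
$\pm\xi(a)$, with $0<\xi(a)<a$.
\item[\textup{(iii)}] The function $\Theta(a)=\min_\xi\mu(a,\xi)$ is strictly
increasing.
\item[\textup{(iv)}] The number $\ell_*=a_*\sqrt{\mu(a_*,0)}$ satisfies
$\ell_*>2/3>\ell_0$.
\end{enumerate}
\end{theorem}

The number $\ell_*$, at which the asymmetric bifurcation points merge with the
symmetric one, is the constant $C$ of~\cite{AT,AC}. We make no use of its
numerical value.

\begin{corollary}\label{cor:bifurcation}
Let $\kappa>0$. If $\ell\leq\ell_*$, there is no asymmetric bifurcation point.
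If $\ell>\ell_*$, there are exactly two. They have the form $(h,\pm k)$, they do
not depend on $\kappa$, and a curve of asymmetric solutions starts from each of
them.
\end{corollary}

We can now compare the linear and nonlinear thresholds. Let $\ell_c(\kappa)$ be
the infimum of those $\ell$ for which~\eqref{eq:GL} has an asymmetric solution
for some $h>0$.

\begin{corollary}\label{cor:threshold}
One has $\ell_0\leq\ell_c(\kappa)\leq\ell_*$ for every $\kappa>0$, and
\[
 \lim_{\kappa\to0}\ell_c(\kappa)=\ell_0<\ell_* .
\]
In particular, for every sufficiently small $\kappa$ there are asymmetric
solutions strictly below the curve $\kappa d=\ell_*$.
\end{corollary}

\begin{proof}
The two bounds follow from Theorem~\ref{thm:symmetry} and
Corollary~\ref{cor:bifurcation}. Theorem~\ref{thm:sharp} gives
$\limsup_{\kappa\to0}\ell_c(\kappa)\leq\ell_0$, and $\ell_0<\ell_*$ by
Theorem~\ref{thm:band}.
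\end{proof}

\subsection{Strategy and organization}

To prove Theorem~\ref{thm:symmetry}, we cut a solution at the zero of $q$ and
compare the two pieces at points where the magnetic field $q'$ has the same
value. For an asymmetric solution the pieces are strictly ordered. This gives a
lower bound for an integral of $f-f^3$, which a thin slab cannot satisfy.

For Theorem~\ref{thm:sharp} we let $\kappa\to0$. The field is then confined to
two boundary layers, which act on $f$ as a nonlinear boundary condition. This
reduction is classical in the theory of the superheating field;
see~\cite{BH2}. We show that the reduced problem has asymmetric solutions when
$\ell>\ell_0$, and that they persist for small $\kappa$.

The proof of Theorem~\ref{thm:band} uses a boundary formula for the derivatives
of $\mu$, of the type found in~\cite{BH,DaugeHelffer}. We then keep the energy
fixed, so that a single function governs both ends of the interval, and estimate
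its logarithmic derivative through a Riccati equation. L\'ena and Sundqvist use
this device to compare successive eigenvalue crossings in the
disk~\cite[Section~4]{LS}. Here it shows that every nonzero critical point is a
nondegenerate minimum.

Sections~\ref{sec:symmetry}, \ref{sec:sharp} and~\ref{sec:band} prove the three
theorems in turn, and can be read independently.
Corollary~\ref{cor:bifurcation} is proved in Section~\ref{subsec:bifurcation}.

\subsection{Further questions}

We do not determine $\ell_c(\kappa)$ for any fixed $\kappa$. The computations
of~\cite{AT} suggest that it equals $\ell_*$ unless $\kappa$ is small. Is this
true for all $\kappa\geq1/\sqrt2$? Also, Theorem~\ref{thm:sharp} says nothing
about stability, and it remains possible that all minimizers of the energy are
symmetric when $\ell\leq\ell_*$.

\section{Symmetry in thin slabs}\label{sec:symmetry}

Throughout this section $(f,q)$ is a solution of~\eqref{eq:GL}. We order the two
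halves of an asymmetric solution in Section~\ref{subsec:order}, deduce an
integral inequality in Section~\ref{subsec:lower}, and prove the opposite
inequality for $\ell\leq\ell_0$ in Section~\ref{subsec:upper}.

\subsection{A priori properties}

The following facts are standard, and we include the short proof.

\begin{lemma}\label{lem:apriori}
One has $f<1$ and $q'>0$, and $q$ has exactly one zero $x_0\in(-\ell,\ell)$. If
$f'(x_0)=0$, the solution is symmetric.
\end{lemma}

\begin{proof}
The boundary conditions give $\int f^2q\dd x=0$ and $q\not\equiv0$, so $q$ has
an interior zero $x_0$. Since $q$ solves a linear equation, $q$ and $q'$ have no
common zero. Hence $(qq')'=q'^2+\kappa^{-2}f^2q^2>0$, and $x_0$ is the only zero
of $qq'$. Thus $q'$ never vanishes, and it is positive because $h>0$.

At a maximum point of $f$ we have $f'=0$ and $f''\leq0$, so $f\leq1$. The
function $v=1-f\geq0$ satisfies $v''=f(1+f)v-q^2f\leq2v$. If it had a zero, $v'$
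would vanish there too, and Gronwall's inequality would give $v\equiv0$. This
would force $q\equiv0$. Hence $f<1$.

If $f'(x_0)=0$, uniqueness for the Cauchy problem shows that $f$ is even and $q$
is odd about $x_0$. Since $q'$ increases strictly as one moves away from $x_0$,
the condition $q'(-\ell)=q'(\ell)$ gives $x_0=0$.
\end{proof}

\subsection{The field as independent variable}\label{subsec:order}

Assume from now on that the solution is asymmetric. Replacing it by
$(f(-x),-q(-x))$ if necessary, we may suppose that $f'(x_0)=-p<0$. Define
\[
 \begin{aligned}
 f_1(s)&=f(x_0-s),& q_1(s)&=-q(x_0-s),& 0&\leq s\leq\ell+x_0,\\
 f_2(s)&=f(x_0+s),& q_2(s)&=q(x_0+s),& 0&\leq s\leq\ell-x_0.
 \end{aligned}
\]
Both pairs solve the differential equations in~\eqref{eq:GL}, and $q_i>0$ for
$s>0$. We have
\begin{equation}\label{eq:f2}
 f_2'\leq0 .
\end{equation}
Indeed, suppose that $(s_0,s_1)$ is a component of $\{f_2'>0\}$. Then $f_2'$
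vanishes at both ends, and $f_2''(s_0)\geq0$. On this interval $q_2^2+f_2^2-1$
is strictly increasing, so $f_2''>0$ there, a contradiction.

On each half we use the variable
\[
 t=\kappa^2\bigl(q_i'(s)-q'(x_0)\bigr),\qquad dt=f_i^2q_i\dd s .
\]
Because $q'(\pm\ell)=h$, it runs through the same interval $[0,t_{\max}]$ for
$i=1$ and $i=2$. The field $B=q_i'=q'(x_0)+t/\kappa^2$ is then the same function
of $t$ on both halves. We regard $f_i$, $q_i$ and
\[
 \rho_i=f_i^2,\qquad p_i=\frac{df_i}{ds},\qquad j_i=f_iq_i
\]
as functions of $t$, and denote $d/dt$ by a dot. For $t>0$,
\begin{equation}\label{eq:system}
 \dot\rho_i=\frac{2p_i}{j_i},\qquad
 \dot p_i=\frac{q_i^2+\rho_i-1}{j_i},\qquad
 \frac d{dt}q_i^2=\frac{2B}{\rho_i},\qquad
 \frac d{dt}j_i^2=2B+q_i^2\dot\rho_i .
\end{equation}
The singularity at $t=0$ is integrable, since $dt/j_i=f_i\dd s$.

We have $p_1(0)=p>-p=p_2(0)$, while $p_1=p_2=0$ at $t_{\max}$. Let
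$T\in(0,t_{\max}]$ be the first point where $p_1=p_2$.

\begin{lemma}\label{lem:order}
On $(0,T]$ one has $\rho_1>\rho_2$, $q_1<q_2$ and $j_1\geq j_2$. Moreover
$\rho_1/\rho_2$ is increasing.
\end{lemma}

\begin{proof}
For small $t>0$ we have $\dot\rho_1>0>\dot\rho_2$. Let $(0,t_1)$ be the largest
interval of this form in $(0,T)$ on which $\dot\rho_1>\dot\rho_2$. On $(0,t_1]$
we have $\rho_1>\rho_2$, and hence $q_1<q_2$ by~\eqref{eq:system}. Since
$\dot\rho_2\leq0$ by~\eqref{eq:f2},
\[
 \frac d{dt}(j_1^2-j_2^2)
 =q_1^2(\dot\rho_1-\dot\rho_2)-(q_2^2-q_1^2)\dot\rho_2\geq0,
\]
so that $j_1\geq j_2$ there. If $t_1<T$, then at $t_1$
\[
 \frac{p_1}{j_1}>\frac{p_2}{j_1}\geq\frac{p_2}{j_2},
\]
because $p_1>p_2$ and $p_2\leq0$. This contradicts the maximality of $t_1$, so
$t_1=T$. Finally, $(\rho_1-\rho_2)/\rho_2$ has a positive increasing numerator
and a nonincreasing denominator.
\end{proof}

\subsection{A lower bound for asymmetric solutions}\label{subsec:lower}

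Let $J\subset[-\ell,\ell]$ be the interval formed by the points of the two
halves where $t\leq T$. Put
\[
 R_i=\rho_i(T),\qquad R=\frac{R_1+R_2}2,\qquad S=\int_J(f-f^3)\dd x .
\]
Thus $R_1>R_2$ are the values of $f^2$ at the ends of $J$. By~\eqref{eq:f2} and
Lemma~\ref{lem:order}, we have $f^2\geq R_2$ on $J$.

\begin{lemma}\label{lem:lower}
One has $S^2>2R(1-R)$.
\end{lemma}

\begin{proof}
Define
\[
 n_i(t)=\int_0^t\frac{q_i}{f_i}\dd t'=\int_0^t\frac{j_i}{\rho_i}\dd t',
 \qquad m_i=n_i-p_i,\qquad M_i=m_i(T).
\]
By~\eqref{eq:system}, $\dot m_i=(1-\rho_i)/j_i$. Since $m_1(0)=-p$ and
$m_2(0)=p$, it follows that
\[
 M_1+M_2=S>0 .
\]

Lemma~\ref{lem:order} gives $j_2\leq j_1$ and $R_2/\rho_2\leq R_1/\rho_1$ on
$(0,T]$. The second expression for $n_i$ therefore yields
$R_2n_2(T)\leq R_1n_1(T)$. As $-p_1(T)=-p_2(T)\geq0$ and $R_2<R_1$, we obtain
$R_2M_2\leq R_1M_1$. This is equivalent to
\begin{equation}\label{eq:first}
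 2R\,(M_2-M_1)\leq(R_1-R_2)\,S .
\end{equation}

Next, by~\eqref{eq:system},
\[
 \frac d{dt}\Bigl(\rho_i-\frac{\rho_i^2}2+m_i^2\Bigr)
 =\frac{2(1-\rho_i)n_i}{j_i}.
\]
The quantity in parentheses has the same value for $i=1,2$ at $t=0$. The first
expression for $n_i$ and Lemma~\ref{lem:order} give $0<n_1<n_2$ on $(0,T]$. We
also have $0<1-\rho_1<1-\rho_2$ and $j_1\geq j_2$, so the right-hand side is
strictly smaller for $i=1$. Integrating up to $T$, we find
\begin{equation}\label{eq:second}
 (R_1-R_2)(1-R)<M_2^2-M_1^2=(M_2-M_1)\,S .
\end{equation}
We insert~\eqref{eq:first} in~\eqref{eq:second} and divide by $R_1-R_2$.
\end{proof}

\subsection{The opposite bound in a thin slab}\label{subsec:upper}

\begin{lemma}\label{lem:upper}
If $J$ has length at most $2\ell_0$, then $S^2\leq2R(1-R)$.
\end{lemma}

\begin{proof}
Translate so that $J=[-L,L]$. Then $L\leq\tan L\leq1/\sqrt2$.

\emph{Case 1: $R\leq1/3$.} Let $c=(f(-L)+f(L))/2$, so that $c^2\leq R\leq1/3$.
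The function $\phi(x)=\cos x/\cos L-1$ is nonnegative on $J$, vanishes at
$\pm L$, and satisfies $\phi''+\phi=-1$. Since $f''+f\geq0$,
\[
 0\leq\int_J(f''+f)\phi\dd x=2c\tan L-\int_Jf\dd x .
\]
From $(f-c)^2(f+2c)\geq0$ we get $f-f^3\leq(1-3c^2)f+2c^3$. Hence
\[
 S\leq2c(1-3c^2)\tan L+4c^3L\leq2c(1-c^2)\tan L\leq\sqrt2\,c(1-c^2),
\]
and $S^2\leq2c^2(1-c^2)\leq2R(1-R)$.

\emph{Case 2: $R>1/3$.} We claim that $\rho(1-\rho)^2\leq R(1-R)$ for
$R_2\leq\rho\leq1$. If $R\leq1/2$, the left-hand side is at most $4/27$ and the
right-hand side is at least $2/9$. If $R>1/2$, then
\[
 \rho(1-\rho)^2\leq\frac{1-R_2}4\leq\frac{1-R}2\leq R(1-R).
\]
Taking $\rho=f^2$, we obtain $S^2\leq4L^2R(1-R)\leq2R(1-R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
If $\ell\leq\ell_0$, an asymmetric solution would satisfy the conclusions of both
Lemma~\ref{lem:lower} and Lemma~\ref{lem:upper}, which is impossible.
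\end{proof}

\section{Asymmetric solutions for small $\kappa$}\label{sec:sharp}

We fix $\ell>\ell_0$ and write $I=[-\ell,\ell]$. If $h^2=2c\kappa^{-3}$ and
$\kappa\to0$, the formal limit of~\eqref{eq:GL} is
\[
 F''=F^3-F\quad\text{in }I,\qquad F(\pm\ell)^2F'(\pm\ell)=\mp c .
\]
We first construct a path of solutions of this differential equation, none of
them even, along which the mismatch between the two boundary conditions changes
sign. We then describe the boundary layers, and conclude by a fixed point
argument.

\subsection{The limit problem}

\begin{lemma}\label{lem:path}
There is a continuous path $[0,1]\ni t\mapsto F_t\in C^1(I)$ of solutions of
$F''=F^3-F$ such that
\[
 0<F_t<1,\qquad F_t(-\ell)<F_t(\ell),\qquad c_t:=F_t(-\ell)^2F_t'(-\ell)>0,
\]
and such that $D(t)=c_t+F_t(\ell)^2F_t'(\ell)$ satisfies $D(0)<0<D(1)$.
\end{lemma}

\begin{proof}
For $0<A<1$, let $E_A$ be the even solution with $E_A(0)=A$. It satisfies
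$E_A'^2=(A^2-E_A^2)(1-(A^2+E_A^2)/2)$, and decreases strictly from $A$ to $0$
on $[0,Z(A)]$, where
\[
 Z(A)=\int_0^{\pi/2}\Bigl(1-\frac{A^2}2(1+\sin^2\theta)\Bigr)^{-1/2}\dd\theta .
\]
The function $Z$ increases continuously from $\pi/2$ to $+\infty$. Let
\[
 \mathcal U=\{(A,z)\in(0,1)\times(0,\ell)\colon \ell+z<Z(A)\}.
\]
This set is path connected: one stays in it when $A$ increases, and all
$z\in(0,\ell)$ are allowed once $Z(A)>2\ell$.

For $(A,z)\in\mathcal U$, the function $F(x)=E_A(x-z)$ has the three displayed
properties. With $\Gamma_A=-E_A^2E_A'$, the corresponding value of $D$ is
\[
 \Gamma_A(\ell+z)-\Gamma_A(\ell-z).
\]
It is enough to show that this expression takes both signs on $\mathcal U$. Note
that $\Gamma_A$ is positive on $(0,Z(A))$ and vanishes at both ends.

The expression is positive if $Z(A)>2\ell$ and $z$ is close to $\ell$. If
$\ell\geq\pi/2$, it is negative when $z=\ell/2$ and $Z(A)$ is slightly larger
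than $3\ell/2$. Suppose finally that $\ell_0<\ell<\pi/2$. As $A\to0$, we have
$A^{-3}\Gamma_A(x)\to\sin x\cos^2x$. The derivative of the limit at $\ell$ is
$\cos\ell\,(1-3\sin^2\ell)$, which is negative because $\sin^2\ell_0=1/3$. We
obtain a negative value by choosing first $z$ and then $A$ small.
\end{proof}

\subsection{The boundary layers}

Let $\delta=\frac12\min_{t,x}F_t(x)>0$, and put
\[
 X=\{g\in C(I)\colon\delta\leq g\leq1\}\times[0,1].
\]
For $(g,t)\in X$ and $0<\kappa\leq1$, let $q=q_\kappa[g,t]$ be the unique
solution of the linear problem
\begin{equation}\label{eq:linear-q}
 \kappa^2q''=g^2q,\qquad q'(\pm\ell)=h,\qquad h=(2c_t)^{1/2}\kappa^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:layer}
The integrals $\int_Iq^2g\dd x$ are bounded uniformly in $g$, $t$ and $\kappa$.
If $\kappa_n\to0$, $(g_n,t_n)\to(g,t)$ in $X$ and $q_n=q_{\kappa_n}[g_n,t_n]$,
then, for every $x\in(-\ell,\ell)$,
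\[
 \int_{-\ell}^xq_n^2g_n\to\frac{c_t}{g(-\ell)^2},\qquad
 \int_x^{\ell}q_n^2g_n\to\frac{c_t}{g(\ell)^2}.
\]
\end{lemma}

\begin{proof}
The maximum principle gives
\begin{equation}\label{eq:barrier}
 |q(x)|\leq\frac{h\kappa}{\delta}\,
 \frac{\cosh(\delta x/\kappa)}{\sinh(\delta\ell/\kappa)},
\end{equation}
since the right-hand side is a supersolution with outward derivative $h$ at both
ends. As $h^2\kappa^3=2c_t$, the uniform bound follows.

Set $v_n(s)=q_n(\ell-\kappa_ns)/(h_n\kappa_n)$. Then
$v_n''=g_n(\ell-\kappa_ns)^2v_n$ and $v_n'(0)=-1$. By~\eqref{eq:barrier},
$|v_n(s)|\leq Ce^{-\delta s}$ for $0\leq s\leq\ell/\kappa_n$. Thus $v_n$
converges locally uniformly to the only bounded solution of the limit problem,
which is $e^{-g(\ell)s}/g(\ell)$. By dominated convergence,
\[
 \int_0^\ell q_n^2g_n\dd x
 =2c_{t_n}\int_0^{\ell/\kappa_n}v_n(s)^2g_n(\ell-\kappa_ns)\dd s
 \to\frac{c_t}{g(\ell)^2}.
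\]
The left end is treated in the same way. By~\eqref{eq:barrier}, compact subsets
of $(-\ell,\ell)$ do not contribute to the limits.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\chi$ and $\Pi$ be the nearest-point projections of $\R$ onto $[\delta,1]$
and $[0,1]$. Given $(g,t)\in X$, let $q=q_\kappa[g,t]$, and let $f$ solve the
Cauchy problem
\begin{equation}\label{eq:cauchy}
 f''=\chi(f)^3-\chi(f)+q^2g,\qquad f(-\ell)=F_t(-\ell),\qquad f'(-\ell)=0 .
\end{equation}
The nonlinearity is bounded and Lipschitz. By Lemma~\ref{lem:layer}, $f$ is
bounded in $C^1(I)$ uniformly in $g$, $t$ and $\kappa$. Therefore
\[
 (g,t)\mapsto\bigl(\chi\circ f,\ \Pi(t-f'(\ell))\bigr)
\]
is a continuous map of the closed convex set $X$ into a compact subset of
itself. By Schauder's theorem it has a fixed point $(g_\kappa,t_\kappa)$. Let
$f_\kappa$ and $q_\kappa$ be the associated functions. From the second
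component of the map we get
\begin{equation}\label{eq:alternatives}
 f_\kappa'(\ell)\geq0\ \text{ if }t_\kappa=0,\qquad
 f_\kappa'(\ell)=0\ \text{ if }0<t_\kappa<1,\qquad
 f_\kappa'(\ell)\leq0\ \text{ if }t_\kappa=1 .
\end{equation}

Take any sequence $\kappa\to0$. Along a subsequence, $t_\kappa\to t$ and
$f_\kappa\to F$ uniformly, so that $g_\kappa\to\chi\circ F$. Note that
$\chi(F(-\ell))=F_t(-\ell)$. Integrating~\eqref{eq:cauchy} and applying
Lemma~\ref{lem:layer}, we find, for $-\ell<x<\ell$,
\[
 f_\kappa'(x)\to F_t'(-\ell)+\int_{-\ell}^x\bigl(\chi(F)^3-\chi(F)\bigr).
\]
Thus $F$ solves $F''=\chi(F)^3-\chi(F)$ with the Cauchy data of $F_t$. Since
$F_t$ solves the same equation, $F=F_t$. Including the layer at the right end,
we obtain
\[
 f_\kappa'(\ell)\to F_t'(\ell)+\frac{c_t}{F_t(\ell)^2}=\frac{D(t)}{F_t(\ell)^2}.
\]
Because $D(0)<0<D(1)$, it follows from~\eqref{eq:alternatives} that $t_\kappa$
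equals $0$ or $1$ only finitely often. Far enough along the subsequence we
therefore have
\[
 f_\kappa'(\ell)=0,\qquad \delta<f_\kappa<1,\qquad f_\kappa(-\ell)<f_\kappa(\ell).
\]
The sequence was arbitrary, so these three properties hold for all small
$\kappa$. The second gives $g_\kappa=f_\kappa$. By~\eqref{eq:linear-q}
and~\eqref{eq:cauchy}, the pair $(f_\kappa,q_\kappa)$ is then a solution
of~\eqref{eq:GL}, and it is asymmetric by the third.
\end{proof}

\section{Critical points of the band function}\label{sec:band}

We first express the derivatives of $\mu$ through one function $G$, evaluated at
the two distances $a\pm\xi$ (Section~\ref{subsec:derivative}). At a critical
point these two values of $G$ agree. We then show that $G$ has a single maximum,
and that at each positive level it rises more steeply than it falls
(Sections~\ref{subsec:odd} and~\ref{subsec:concavity}). This determines the sign
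of $\partial_\xi^2\mu$ at every nonzero critical point.

\subsection{Boundary formulas for the derivatives}\label{subsec:derivative}

By the Feynman--Hellmann formula, $\partial_\xi\mu>0$ for $\xi\geq a$. We may
therefore assume that $|\xi|<a$. In the variable $x=t-\xi$, the interval becomes
$(-a-\xi,a-\xi)$ and contains the origin. For the trial function $u=e^{-x^2/2}$,
\[
 \int\bigl(u'^2+x^2u^2-u^2\bigr)\dd x=\bigl[uu'\bigr]_{-a-\xi}^{a-\xi}<0 .
\]
Using also a constant trial function, we obtain
\begin{equation}\label{eq:mu-bounds}
 0<\mu(a,\xi)<1,\qquad \mu(a,\xi)\leq\frac{a^2}3+\xi^2 .
\end{equation}

For $0<\lambda<1$, put $P=x^2-\lambda$. Let $v$ and $w$ be the odd and even
solutions of $u''=Pu$ with $v'(0)=w(0)=1$. The quotient $r=v/v'$ satisfies
\begin{equation}\label{eq:riccati-r}
 r'=1-Pr^2,\qquad r(0)=0 .
\end{equation}
On $[0,\sqrt\lambda]$ this gives $x\leq r\leq\tan x$, so $v'>0$ there. Beyond
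$\sqrt\lambda$ the function $v$ is convex. Hence $v'>0$ on $[0,+\infty)$, and we
can define
\[
 G(x,\lambda)=\frac{x^2-\lambda}{v'(x)^2},\qquad x>0 .
\]
Primes denote derivatives in $x$ at fixed $\lambda$.

\begin{lemma}\label{lem:derivative}
Let $|\xi|<a$. Let $u$ be the ground state on $(-a-\xi,a-\xi)$ with $u(0)=1$,
and let $N=\int u^2\dd x$. With $\lambda=\mu(a,\xi)$,
\begin{equation}\label{eq:first-derivative}
 N\partial_\xi\mu=G(a+\xi)-G(a-\xi),\qquad
 N\partial_a\mu=G(a+\xi)+G(a-\xi).
\end{equation}
If $\partial_\xi\mu=0$, then $a\pm\xi>\sqrt\lambda$, $\partial_a\mu>0$, and
\begin{equation}\label{eq:second-derivative}
 N\partial_\xi^2\mu=G'(a+\xi)+G'(a-\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(x,\lambda)=w'(x)/v'(x)$. Since $wv'-w'v=1$, we have $\Phi'=G$. For
fixed $x$, the function $\varphi=w-\Phi(x,\lambda)v$ is the unique solution with
$\varphi(0)=1$ and $\varphi'(x)=0$, and $\varphi'(0)=-\Phi(x,\lambda)$.
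Integration of
$(\varphi\,\partial_\lambda\varphi'-\varphi'\partial_\lambda\varphi)'=-\varphi^2$
gives $\partial_\lambda\Phi=-\int_0^x\varphi^2$.

Applying this to $u$ and to its reflection, we get
\[
 \Phi(a-\xi,\mu)+\Phi(a+\xi,\mu)=0 .
\]
Differentiation in $\xi$ and in $a$ gives~\eqref{eq:first-derivative}. At a
critical point, a further differentiation gives~\eqref{eq:second-derivative}.
There we also have $G(a-\xi)=G(a+\xi)$, and this common value is positive
because $\lambda<(a+|\xi|)^2$ by~\eqref{eq:mu-bounds}.
\end{proof}

\subsection{Bounds on the odd solution}\label{subsec:odd}

In this subsection and the next, $\lambda\in(0,1)$ is fixed and
$x>\sqrt\lambda$, so that $P>0$.

\begin{lemma}\label{lem:r}
One has
\begin{equation}\label{eq:r-bounds}
 r<\frac{4x}3,\qquad r-x<\frac{4\lambda x}{P^3},\qquad 3P^2r'<1 .
\end{equation}
Moreover $r'<0$ whenever $x^2P\geq2$.
\end{lemma}

\begin{proof}
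On $[0,\sqrt\lambda]$ we have $r(s)\leq s\tan1$, and $\tan^21<5/2$. Hence,
by~\eqref{eq:riccati-r},
\[
 r(\sqrt\lambda)-\sqrt\lambda
 \leq\frac52\int_0^{\sqrt\lambda}(\lambda-s^2)s^2\dd s=\frac{\lambda^{5/2}}3 .
\]
Beyond $\sqrt\lambda$ the function $r-x$ decreases. Thus $r-x<\lambda x/3$,
which gives the first inequality. The second is trivial if $r(x)\leq x$. If
$r(x)>x$, then $r(s)^2\geq s\sqrt\lambda$ on $[\sqrt\lambda,x]$, and so
\[
 0<r(x)-x\leq\frac{\lambda^{5/2}}3-\frac{\sqrt\lambda}4P^2 .
\]
In that case $P^2<4/3$, and therefore $\lambda x/3<4\lambda x/P^3$.

For the remaining assertions, put $e=1/r-1/x$. On $(0,+\infty)$ we have
$(x^2e)'=x^2(P-e^2)\leq x^2P$, and $x^2e\to0$ at the origin. It follows that
$x^2e\leq x^5/5-\lambda x^3/3\leq x^3P/5$. With $\tau=x^2P$, this says that
$x/r\leq1+\tau/5$. Consequently
\begin{equation}\label{eq:r-prime}
 r'\leq1-\frac{25\tau}{(5+\tau)^2}.
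\end{equation}
The right-hand side is negative at $\tau=2$. At a zero of $r'$ one has
$r''=-2xr^2<0$, so $r'$ stays negative for all $\tau\geq2$.

It remains to prove the third inequality when $r'>0$, and hence $\tau<2$. Since
$P^2\leq\tau$, it suffices to show that $3\tau r'<1$. By~\eqref{eq:r-prime},
this follows from
\[
 3\tau^3-46\tau^2+65\tau-25<0 .
\]
For $0<\tau\leq1$, the cubic is at most $-43\tau^2+65\tau-25$, which has
discriminant $-75$ and is therefore negative. For $1<\tau<2$, it is at most
$-5(8\tau-5)(\tau-1)<0$.
\end{proof}

\subsection{The concavity estimate}\label{subsec:concavity}

Define
\begin{equation}\label{eq:y}
 y=-\frac{G'}{2G}=Pr-\frac xP .
\end{equation}
Differentiating and using~\eqref{eq:riccati-r}, we obtain the Riccati equation
\begin{equation}\label{eq:riccati-y}
 y'+y^2=U,\qquad U=P+\frac2P+\frac{3\lambda}{P^2},
\end{equation}
and the identity
\begin{equation}\label{eq:y-second}
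 \frac{y''}2=\Bigl(r-x-\frac{4\lambda x}{P^3}\Bigr)
 +\Bigl(r'(3x-P^2r)-\frac x{P^2}\Bigr).
\end{equation}
Note that $U>2$ and $U'<2x$. Clearly $y\to-\infty$ as $x\downarrow\sqrt\lambda$.
We also have
\begin{equation}\label{eq:y-positive}
 y(x)>0\qquad(x\geq2).
\end{equation}
Indeed, for such $x$ one has $P>3$, and $r'<0$ by Lemma~\ref{lem:r}, so that
$P^2r>P^{3/2}>x$. At any zero of $y$ we have $y'=U>2$. Thus $y$ has exactly one
zero $x_c$. The function $G$ increases strictly on $(\sqrt\lambda,x_c)$ and
decreases strictly on $(x_c,+\infty)$.

\begin{lemma}\label{lem:concave}
At every point where $y'\geq2$, one has $y''<0$.
\end{lemma}

\begin{proof}
The first bracket in~\eqref{eq:y-second} is negative by~\eqref{eq:r-bounds}. If
$r'>0$, the second bracket is less than $3xr'-x/P^2$, which is negative
by~\eqref{eq:r-bounds}. It is also negative if $r'\leq0$ and $P^2r\leq3x$.

There remains the case $r'\leq0$ and $P^2r>3x$. Since $r<4x/3$, we then have
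$P>3/2$, and so $x^2<5P/3$. Using $Pr^2\geq1$, we get
\[
 y>\frac23Pr\geq\frac23\sqrt P>\frac x2 .
\]
If $y'\geq2$, equation~\eqref{eq:riccati-y} now gives $y''=U'-2yy'<2x-2x=0$.
\end{proof}

\begin{lemma}\label{lem:skew}
If $\sqrt\lambda<x_1<x_2$ and $G(x_1)=G(x_2)$, then $G'(x_1)+G'(x_2)>0$.
\end{lemma}

\begin{proof}
Let $\omega=y'(x_c)>2$. By Lemma~\ref{lem:concave}, the function $y'-\omega$ has
a negative derivative at each of its zeros. It therefore vanishes only at $x_c$,
and is positive to the left and negative to the right of this point. Hence
\[
 \bigl(y^2+\omega\log G\bigr)'=2y\,(y'-\omega)<0\qquad(x\neq x_c).
\]
It follows that $y(x_1)^2>y(x_2)^2$. Since $x_1<x_c<x_2$, we have
$y(x_1)<0<y(x_2)$, and so $y(x_1)+y(x_2)<0$. Multiplication by $-2G(x_1)$ gives
the result.
\end{proof}

\subsection{The critical width}

The sign of $\partial_\xi^2\mu$ at $\xi=0$ was already studied in~\cite{BH}. We
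give a proof of the statement that we need.

\begin{lemma}\label{lem:origin}
There is $a_*>0$ such that $\partial_\xi^2\mu(a,0)$ has the sign of $a_*-a$.
Moreover $a_*^2\,\mu(a_*,0)>4/9$.
\end{lemma}

\begin{proof}
Let $\lambda(a)=\mu(a,0)$ and $Y(a)=y(a,\lambda(a))$.
By~\eqref{eq:second-derivative} and~\eqref{eq:y}, $\partial_\xi^2\mu(a,0)$ has
the sign of $-Y(a)$. For small $a$ we have $P^2r<4a^5/3<a$, so $Y(a)<0$. For
$a\geq2$ we have $Y(a)>0$ by~\eqref{eq:y-positive}. It is therefore enough to
show that $Y'>0$ at each zero of $Y$.

The ground state $u$ with $u(0)=1$ is even. On $[0,a]$ its derivative first
decreases and then increases, and vanishes at both ends, so $u$ is decreasing
there. The Wronskian of $u$ and $v$ gives $u(a)v'(a)=1$. Hence,
by~\eqref{eq:first-derivative},
\[
 0<\lambda'(a)=\frac{P\,u(a)^2}{\int_0^au^2\dd x}\leq\frac Pa .
\]
The right-hand side of~\eqref{eq:riccati-r} is nondecreasing in $\lambda$, so
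$\partial_\lambda r\geq0$. At a zero of $Y$ we have $r=a/P^2$, and thus
\[
 \partial_\lambda y=-r+P\partial_\lambda r-\frac a{P^2}\geq-\frac{2a}{P^2}.
\]
Together with~\eqref{eq:riccati-y}, this gives
$Y'=U+\lambda'\partial_\lambda y\geq U-2/P>0$.

Now take $a=a_*$. Since $v(x)=u(x)\int_0^xu^{-2}$, we have
$r(a)=u(a)^2\int_0^au^{-2}\leq a$. The relation $P^2r=a$ therefore gives
$a^2\geq1+\lambda$. Suppose that $a^2\lambda\leq4/9$. From $u''\geq-\lambda$ we
get $7/9\leq u\leq1$ on $[0,a]$. Integrating the eigenvalue equation,
\[
 \lambda a\geq\lambda\int_0^au\dd x=\int_0^ax^2u\dd x\geq\frac{7a^3}{27},
\]
so $\lambda>a^2/4$. Then $a^2>4/3$ and $a^2\lambda>4/9$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:band}]
Every positive critical point of $\mu(a,\cdot)$ lies in $(0,a)$, and is a
nondegenerate local minimum by Lemmas~\ref{lem:derivative} and~\ref{lem:skew}.
Two strict local minima are separated by a local maximum, so there is at most
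one positive critical point.

If $a<a_*$, the origin is itself a strict local minimum, and for the same reason
there is no positive critical point. There is none for $a=a_*$ either: being
nondegenerate, it would persist for slightly smaller $a$. If $a>a_*$, the origin
is a strict local maximum and $\partial_\xi\mu(a,a)>0$, so there is exactly one.
This proves (i) and (ii).

The function $\Theta$ is continuous. For $a\neq a_*$ it is differentiable by the
implicit function theorem, and $\Theta'(a)$ is the value of $\partial_a\mu$ at a
minimum point. That value is positive by Lemma~\ref{lem:derivative}, which
proves (iii). Finally, (iv) follows from Lemma~\ref{lem:origin} and from
$\tan\frac23>\frac23+\frac8{81}>1/\sqrt2$.
\end{proof}

\subsection{Bifurcation from the normal state}\label{subsec:bifurcation}

The passage from critical points to bifurcating curves is known from~\cite{BH}.
We include it for completeness.

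\begin{proof}[Proof of Corollary~\ref{cor:bifurcation}]
Let solutions $(f_n,q_n)$ converge uniformly to $(0,hx-k)$. Each $f_n$ is the
Neumann ground state of $-d^2/dx^2+q_n^2+f_n^2$, with eigenvalue $1$. Hence
$\Lambda(h,k)=1$, and $f_n/\|f_n\|_{L^2}$ converges to the normalized ground
state $u$ of the limit operator. From $\int q_nf_n^2=0$ we get
$\int(hx-k)u^2=0$, that is, $\partial_k\Lambda(h,k)=0$.

Put $a=\ell\sqrt h$ and suppose that $k\neq0$. By~\eqref{eq:Lambda} and
Theorem~\ref{thm:band}, these two conditions are equivalent to
\[
 a>a_*,\qquad a^2\Theta(a)=\ell^2,\qquad k=\pm\sqrt h\,\xi(a).
\]
The function $a^2\Theta(a)$ maps $(a_*,+\infty)$ bijectively onto
$(\ell_*^2,+\infty)$. So there is no such pair $(h,k)$ if $\ell\leq\ell_*$, and
there are exactly two if $\ell>\ell_*$.

Let $(h_0,k_0)$ be one of them. At this point $\partial_k^2\Lambda>0$ and
$\partial_h\Lambda=\mu+\frac a2\partial_a\mu>0$. For $(h,k,\varepsilon)$ near
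$(h_0,k_0,0)$, solve
\[
 u''=(q^2+\varepsilon u^2-1)u,\qquad \kappa^2q''=\varepsilon u^2q,
\]
with $(u,u',q,q')=(1,0,-h\ell-k,h)$ at $x=-\ell$. Then $u>0$. Set
\[
 E_1=u'(\ell),\qquad E_2=\int_{-\ell}^{\ell}qu^2\dd x .
\]
For $\varepsilon=0$, the function $E_1$ is $\Lambda-1$ times a smooth
nonvanishing factor, because the eigenvalue is simple. Its zero set is thus a
regular curve, tangent to the $k$-direction at $(h_0,k_0)$. On this curve
$E_2=-\frac12\|u\|_{L^2}^2\,\partial_k\Lambda$, whose tangential derivative at
$(h_0,k_0)$ is nonzero. The Jacobian of $(E_1,E_2)$ in $(h,k)$ is therefore
invertible.

The implicit function theorem gives a curve $(h(\varepsilon),k(\varepsilon))$ on
which $E_1=E_2=0$. For small $\varepsilon>0$, the pair $(\sqrt\varepsilon\,u,q)$
solves~\eqref{eq:GL}. It tends to $(0,h_0x-k_0)$ as $\varepsilon\to0$, and it is
asymmetric because $k_0\neq0$.
\end{proof}

\end{document}
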